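# A short proof that secure histograms cost Θ(n log d) bits per user

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Özgür, Cormode and Bharadwaj showed that securely computing the histogram of $n$ items from a domain of size $d\gg n$ costs $\Theta(n\log d)$ bits per user. We give a self-contained proof of both directions in under a page, including dropouts. For the upper bound, the users multiply masked linear polynomials and the server reads off the roots. For the lower bound, we use the fact that a symmetric function that ignores one of its arguments is constant.

## 1. The model and the theorem

We use the model of [1, Section 3]. Logarithms are in base 2, and $n,d\ge2$.

User $i\in[n]$ holds an item $x_i$ from a domain of size $d$, and a key $\theta_i$. The keys $\theta=(\theta_1,\dots,\theta_n)$ may be correlated with one another, but are independent of the items. User $i$ sends $Y_i=g_i(x_i,\theta_i)$.

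The messages of a set $A\subseteq[n]$ of users arrive, and the other users drop out. The server knows $A$ and also receives recovery data $h_A(\theta)$, which may be any function of the keys. Its *view* is
$$V_A(x)=\big((Y_i)_{i\in A},\ h_A(\theta)\big).$$

Write $\mu(x_A)$ for the histogram, or multiset, of $(x_i)_{i\in A}$. A protocol with dropout threshold $D$, where $0\le D<n$, must satisfy three conditions.

- **(C1)** If at most $D$ users drop out, the server recovers $\mu(x_A)$ from $V_A(x)$ with probability 1.
- **(S1)** For every $A$, the law of $V_A(x)$ depends on $x$ only through $\mu(x_A)$.
- **(S2)** If more than $D$ users drop out, the law of $V_A(x)$ does not depend on $x$.

In [1], the last two conditions are written as $I(V_A;X_A\mid\mu(X_A))=0$ and $I(V_A;X_A)=0$, for every distribution of the input $X$. The forms above clearly imply these. The converse follows by taking $X$ uniform.

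As in [1], the *cost* of user $i$ is the maximum of the entropy $H(Y_i)$ over input distributions. Keys and recovery data are not charged.

Let $N=\binom{n+d-1}{n}$ be the number of histograms of $n$ items. Each histogram arises from at most $n!$ of the $d^n$ inputs, so $N\ge d^n/n!\ge(d/n)^n$.

> **Theorem.** Let $n,d\ge2$ and $0\le D<n$.
>
> **(a)** There is an explicit protocol satisfying (C1), (S1) and (S2) in which every user sends $n\lceil\log d\rceil$ bits.
>
> **(b)** In every protocol satisfying (C1) and (S1), every user has cost at least $\log N\ge n\log(d/n)$.

If $d\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$, then $\log(d/n)\ge\frac{\varepsilon}{1+\varepsilon}\log d$. Hence $\Theta(n\log d)$ bits per user are necessary and sufficient. This is the main theorem of [1] (Theorem 4.1 there).

That paper writes its standing hypothesis as $d\gg n$, and its proof uses $\log(d/n)=\Omega(\log d)$, which is the same condition. Section 4.1 shows that this reading cannot be weakened, and determines the order of the cost for all other $n$ and $d$.

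## 2. Previous proofs and what is new

**The original proof.** The upper bound in [1] rests on a random $0/1$ matrix with $O(n\log d/\log n)$ rows that separates all histograms. Its analysis uses Sperner's theorem, binomial estimates, and a union bound split into two ranges. The matrix is then combined with a cited secure aggregation protocol. Decoding is by exhaustive search, and [1] asks whether it can be made efficient. Separating matrices of this kind go back to Grebinski and Kucherov [2].

The lower bound in [1] is stated for $D\le n/2$. It uses both (S1) and (S2), and compares a run with $D$ dropouts to a run with $D+1$. This requires relating the recovery data of the two runs. The printed argument does so by taking the data to be the dropouts' keys.

**The simplest alternative I know.** I know of no later paper that reproves the theorem. Gascón, Kairouz, Sun and Suresh [3] give efficiently decodable sketches, but allow a probability of error.

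A shorter upper bound can, however, be extracted from work on anonymous broadcast [4, 5]. One chooses a prime just above $\max(n,d)$ by Bertrand's postulate, and has each user send masked powers $x_i,x_i^2,\dots,x_i^n$. The server converts the power sums into the coefficients of $\prod_i(T-x_i)$ by Newton's identities, and then finds the roots.

**What is new.**

1. *The lower bound comes from symmetry alone.* It examines only the run in which nobody drops out. It needs neither (S2), nor any assumption on the recovery data, nor a restriction on $D$. It gives the entropy of all $n$ users' histogram, where [1] gives that of the survivors' histogram.
2. *The upper bound aggregates the polynomial itself.* This removes the random matrix and its entire analysis. Compared with the power-sum route, it keeps only the masking and the reading of roots. The choice of a prime, the power sums and Newton's identities all disappear.
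3. *The result is sharper than that of [1].* The optimal cost is $(1+o(1))\,n\log d$ whenever $\log n=o(\log d)$, and decoding takes time $\mathrm{poly}(n,\log d)$.

The ingredients are classical. Masks that cancel in a group appear in Chaum [6] and Feige, Kilian and Naor [7]. Encoding a multiset as a product of linear factors appears in Bose and Chowla [8], in set reconciliation [9], and in private set operations [10]. The closing entropy inequality in (b) is Shannon's one-time-pad argument [11], applied to the same prior as in [1]. Data, Prabhakaran and Prabhakaran [12] use related connectivity arguments to show that transcripts in three-party protocols are independent of the inputs.

## 3. The proof

### (a) Multiply linear polynomials

Regard the items as distinct elements of the field $\mathbb F_q$, where $q=2^{\lceil\log d\rceil}$. Let
$$G=\{1+c_1T+\dots+c_nT^n:\ c_1,\dots,c_n\in\mathbb F_q\},$$
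with multiplication modulo $T^{n+1}$. This is an abelian group, since $1-u\in G$ has inverse $1+u+\dots+u^n$. An element of $G$ takes $n\lceil\log d\rceil$ bits to write. For $P\in G$, let $U_P$ be the uniform distribution on the tuples in $G^n$ whose product is $P$.

*Protocol.* Draw the keys $\theta$ from $U_1$. User $i$ sends
$$Y_i=\theta_i\cdot(1-x_iT)\in G.$$
If at most $D$ users drop out, the recovery data are their keys. Otherwise the recovery data are empty.

*Analysis.* Let $Z\in G^n$ have coordinates $Y_i$ for $i\in A$ and $\theta_i$ for $i\notin A$. It is a translate of $\theta$ by a fixed tuple, so it has law $U_P$, where
$$P=\prod_{i\in A}(1-x_iT).$$

Suppose at most $D$ users drop out. Then the view is $Z$. Since $P$ depends only on $\mu(x_A)$, (S1) holds. The server multiplies the coordinates of $Z$ to get $P$. Nothing is lost modulo $T^{n+1}$, because $P$ has at most $n$ linear factors. The roots of
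$$T^{|A|}P(1/T)=\prod_{i\in A}(T-x_i),$$
counted with multiplicity, are the surviving users' items. So (C1) holds.

Suppose more than $D$ users drop out. Then the view consists of at most $n-1$ coordinates of $Z$. These are independent and uniform whatever $P$ is, because any $n-1$ coordinates extend in exactly one way to a tuple with product $P$. So (S2) and (S1) hold. ∎

### (b) A symmetric function that ignores one argument is constant

Take $A=[n]$ and fix a user $i$. Let $W(x)$ be the server's view with $Y_i$ deleted. The law of $W(x)$ is unchanged by two operations on $x$:

- changing $x_i$, because $W(x)$ is computed without it;
- permuting the coordinates of $x$, by (S1).

These operations let us change any coordinate: swap it into position $i$, overwrite it, and swap it back. Hence $W(x)$ has the same law for every $x$.

Now choose a random input $X$ whose histogram $\mu$ is uniform among the $N$ possibilities. We have just shown that $W=W(X)$ is independent of $X$. By (C1), $\mu$ is a function of $(Y_i,W)$. Therefore
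$$H(Y_i)\ \ge\ H(Y_i\mid W)\ \ge\ H(\mu\mid W)\ =\ H(\mu)\ =\ \log N.\qquad∎$$

This completes the proof of the theorem.

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1 All values of n and d

**Proposition 1.** For all $n,d\ge2$ and $0\le D<n$, the optimal per-user cost lies between $\log N$ and $3\log N$.

*Proof.* The lower bound is part (b). For the upper bound, give the $d$ items independent uniform labels $a_1,\dots,a_d\in\{0,\dots,N^2-1\}$.

Two distinct histograms $\mu,\nu$ of $n$ items have the same label sum with probability at most $N^{-2}$. To see this, fix all labels except one $a_j$ with $\mu_j\ne\nu_j$; at most one value of $a_j$ gives equality. There are fewer than $N^2$ pairs of histograms, so some labelling makes all $N$ sums distinct. Fix such a labelling.

The sums lie in $[0,nN^2)$, so they remain distinct modulo $nN^2$. For each $k<n$, multisets of size $k$ also have distinct sums, as we see by padding them with $n-k$ copies of a fixed item.

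Now run the protocol of part (a) in the additive group $\mathbb Z/nN^2\mathbb Z$, with $a_{x_i}$ in place of $1-x_iT$. The security argument is unchanged, and the sum determines the histogram. The cost is at most $2\log N+\log n\le3\log N$, since $N\ge n+1$. ∎

For $d\ge2n$ we have $(d/n)^n\le N\le(2ed/n)^n$, so the optimal cost is $\Theta(n\log(d/n))$. In this range it is $\Theta(n\log d)$ exactly when $\log(d/n)=\Omega(\log d)$. For example, at $d=\lceil n\log n\rceil$ it is only $\Theta(n\log\log n)$. Thus the theorem covers the whole range of $d\gg n$ in which the statement of [1] is true.

The protocol of Proposition 1 also has the specific form used in [1]: a linear encoding of one-hot vectors, followed by additive masking modulo an integer.

### 4.2 Efficiency and collusion

In part (a), the server performs $n-1$ multiplications in $G$ and factors one polynomial of degree at most $n$ over $\mathbb F_{2^k}$, where $k=\lceil\log d\rceil$. Given a representation of the field, Berlekamp's algorithm [13] factors such a polynomial deterministically in time $\mathrm{poly}(n,k)$. So encoding and decoding take time $\mathrm{poly}(n,\log d)$, with the histogram output as a list of items. This answers the question at the end of [1, Section 4.1]. The older power-sum method also gives efficient decoding.

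The protocol also tolerates collusion. The tuple $Z$ contains the keys of all users outside $A$, and its law still depends only on $\mu(x_A)$. If those users give the server their keys and items, it therefore learns nothing beyond those items and $\mu(x_A)$.

### 4.3 The 0/1 matrix

Our proof bypasses the auxiliary matrix theorem [1, Theorem 4.2]. For readers who want that statement too, here is a short proof. It follows the random-matrix strategy of [1, 2], but one concavity inequality replaces the split into two ranges.

**Proposition 2.** Let $m=\lceil 4n\log(4dn)/\log(2n+1)\rceil$, which is $O(n\log d/\log n)$ for $d\ge n$. Some $S\in\{0,1\}^{m\times d}$ is injective on histograms of $n$ items.

*Proof.* Choose $S$ uniformly. A difference $z$ of two distinct histograms has $s$ nonzero entries, where $1\le s\le2n$, and all its entries lie in $[-n,n]$. For each $s$ there are at most $(2dn)^s$ such vectors.

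The Erdős–Littlewood–Offord lemma [14] says that at most $\binom{s}{\lfloor s/2\rfloor}$ of the $2^s$ subset sums of $s$ nonzero reals take any given value. So a row of $S$ is orthogonal to $z$ with probability at most
$$2^{-s}\binom{s}{\lfloor s/2\rfloor}=\prod_{j=1}^{\lceil s/2\rceil}\frac{2j-1}{2j}\le\prod_{j=1}^{\lceil s/2\rceil}\sqrt{\frac{2j-1}{2j+1}}\le\frac1{\sqrt{s+1}}.$$

By concavity, $\log(s+1)\ge\frac{s}{2n}\log(2n+1)$. Hence
$$\Pr[Sz=0]\le(s+1)^{-m/2}\le(4dn)^{-s}.$$
The probability that $S$ fails to be injective is therefore at most $\sum_{s=1}^{2n}2^{-s}<1$. ∎
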